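\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newcommand{\curl}{\mathop{\rm curl}}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\W}{{\cal W}}
\newcommand{\D}{{\cal D}}
\newcommand{\N}{{\cal N}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}

\title{Gravitating Domain Wall Junctions are\\ Smooth $1/4$-BPS States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study domain wall junctions in $N=1$ supergravity with one chiral multiplet, and in a known extension of this theory to higher dimensions. For models whose walls bound a regular BPS polygon with $n\ge3$ sides, and for any K\"ahler potential with the symmetry of the polygon, we prove that the gravitational BPS equations have a nonsingular $n$-wall solution whenever Newton's constant is small enough. In four dimensions it preserves exactly one supercharge. Far from the hub it tends to a warped product of anti-de Sitter space and a circle, with a conical excess fixed by a K\"ahler area. In six dimensions it is a smooth 3-brane with a finite four-dimensional Planck mass.
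\end{abstract}

\section{Introduction}

Much of what is known about solitons in supersymmetric theories rests on first-order BPS equations. For a domain wall these are ordinary differential equations, and solutions are easy to find with or without gravity. For a junction of walls they are nonlinear partial differential equations, and it is a separate problem to show that they have any regular solution.

In flat space, Gibbons and Townsend \cite{gt} and Carroll, Hellerman and Trodden \cite{cht} showed that a junction can preserve one of the four supercharges of an $N=1$ theory. Reference \cite{cht} exhibited a four-wall solution by adjusting the K\"ahler metric to fit a chosen profile. Exact solutions in other special models followed \cite{oins,nns}. Recently Ao, Fei, Wei and Yan \cite{afwy} proved existence, uniqueness and nondegeneracy of the three-wall junction for quartic superpotentials with flat K\"ahler metric.

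Much less is known with gravity. Arkani-Hamed, Dimopoulos, Dvali and Kaloper \cite{addk} extended the Randall--Sundrum mechanism \cite{rs} by joining wedges of anti-de Sitter space along infinitely thin walls; see also \cite{thin}. Carroll, Hellerman and Trodden \cite{cht2} then derived BPS equations for a thick, gravitating junction. They did not solve them, and considered it very plausible that any solution would be singular in the cores of the walls. Nihei \cite{nihei} argued for localization of gravity under an assumption on the wall profile. The local form of all supersymmetric backgrounds of $N=1$ supergravity is known \cite{ggp}, and axially symmetric solutions of similar first-order equations, which contain no walls, have been found numerically \cite{dcm}. To our knowledge no regular gravitating BPS junction has been constructed.

In this paper we prove that such junctions exist. The superpotential and K\"ahler potential are given in advance, and the polynomial models of \cite{cht} with canonical kinetic term are included for every $n\geq3$. The solutions are exact, and smooth everywhere. We assume dihedral symmetry and weak gravity. The weak gravity limit is singular, because the walls are infinitely long and curve spacetime by a finite amount however small the coupling is. We therefore glue a flat junction into the thin-wall geometry, with estimates that are uniform out to infinity.

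Sections \ref{models} and \ref{bps} describe the models and their BPS equations, and section \ref{flat} the flat junction. In section \ref{ldl} we pass to long distances, state the main theorem, and solve the linearized equation for the metric. Section \ref{modes} does the same for the scalar field, and section \ref{glue} constructs the solution. Its far field and the localization of gravity are the subject of section \ref{far}. Open questions are collected in section \ref{disc}.

\section{Supersymmetric models}
\label{models}

In $D\ge4$ dimensions, let $\kappa^2=8\pi G_N$ and $\lambda=2\kappa^2/(D-2)$. Given a K\"ahler potential $K$ and a superpotential $W$, put $k=K_{\phi\bar\phi}$ and $\W=W'+\kappa^2K_\phi W$. The Lagrangian is
\begin{equation}
\frac{R}{2\kappa^2}-k\,|\partial\phi|^2-U,\qquad
U=e^{\kappa^2K}\left(\frac{|\W|^2}{k}-(D-1)\lambda|W|^2\right).
\end{equation}
For $D=4$ this is the bosonic part of $N=1$ supergravity. For $D>4$ it is the model of \cite{cht2}, which has first-order equations but is not claimed to be supersymmetric.

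Fix $n\ge3$ and $\omega=e^{2\pi i/n}$. We say that a function is of {\it type $m$} if
\begin{equation}
f(\omega z)=\omega^mf(z),\qquad f(\bar z)=\overline{f(z)} .
\end{equation}
A set or a real function is {\it invariant} if it is unchanged by these two maps. Let $P$ be the closed regular polygon with vertices $W_j=w\omega^j$, where $w>0$. Our assumption on the model is the following.

\claim{Hypothesis}{Near a compact invariant set $\Pi$ in the $\phi$-plane, $W$ is holomorphic and of type 1, and $K$ is smooth and invariant with $k>0$. The map $W$ takes $\Pi$ one-to-one onto $P$. On $\Pi$, the derivative $W'$ vanishes exactly at the preimages $v_j$ of the vertices, and $W''(v_j)\neq0$.}

Thus $P$ is the BPS polygon of \cite{cht}. The basic example is
\begin{equation}
W=\phi-\frac{\phi^{n+1}}{n+1},\qquad w=\frac n{n+1},
\label{example}
\end{equation}
with $K=|\phi|^2$ or any other invariant K\"ahler potential. Since $\Re W'>0$ in the open unit disc, $W$ is injective on the closed disc. Since $|W|\ge w$ on the unit circle, the image contains $P$. The critical points are $v_j=\omega^j$, so the hypothesis holds.

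We hold $K$ and $W$ fixed and take $\kappa$ small. The equation $\W=0$ is real on the real axis, so the implicit function theorem gives supersymmetric vacua at $tv_j$, with $t=1+O(\lambda)$ real. Below, $C$ and $c$ denote positive constants that depend only on the model and on $D$. The standard elliptic estimates and maximum principles we use are in \cite{gilbarg}.

\section{BPS equations for gravitating junctions}
\label{bps}

Let $z=re^{i\vartheta}$ be the coordinate transverse to the hub. We identify plane vectors with complex numbers, so that $\nabla=2\partial_{\bar z}$ and $2\partial_zv=\dv v+i\curl v$. In our normalization the equations of \cite{cht2} involve $\phi$ and a nowhere vanishing complex function $G$:
\begin{align}
2\partial_z\phi&=G\,X_\kappa(\phi), & X_\kappa&=\overline{\W}/k, \label{bps1}\\
2\partial_{\bar z}G&=\lambda|G|^2\,Y_\kappa(\phi), & Y_\kappa&=\tfrac12(D-2)K_{\bar\phi}\W/k-W. \label{bps2}
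\end{align}
They imply $2\partial_z(\bar GW)=|G|^2(|\W|^2/k-\lambda|W|^2)$, which is real. Hence there is a real function $u$ with
\begin{equation}
\nabla u=\lambda\bar GW,\qquad u(0)=0. \label{bps3}
\end{equation}
The spacetime metric is
\begin{equation}
ds^2=\Omega^{-2}\left(ds_0^2+|F|^2|dz|^2\right),\qquad \Omega=e^u,\qquad F=\Omega e^{-\kappa^2K/2}G, \label{metric}
\end{equation}
where $ds_0^2$ is the Minkowski metric in $D-2$ dimensions.

For completeness we check the field equations. Use the coframe $\theta=\theta^1+i\theta^2=Fdz$, with dual derivatives $\partial_\pm=\partial_1\pm i\partial_2$. Define $Z=e^{\kappa^2K/2}W$, $Z_1=e^{\kappa^2K/2}\W$ and $Q=\kappa^2\Im(K_\phi d\phi)$. Equations (\ref{bps1})--(\ref{bps3}) become
\begin{equation}
\Omega\,\partial_-\phi=\bar Z_1/k,\qquad d\theta=-iQ\wedge\theta,\qquad \partial_+\Omega=\lambda Z. \label{frame}
\end{equation}
So the Levi-Civita connection of the metric $|\theta|^2$ is $\D=d+iQ$, and its Gauss curvature is
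\begin{equation}
{\cal K}=\tfrac12\kappa^2k\left(|\partial_+\phi|^2-|\partial_-\phi|^2\right). \label{gauss}
\end{equation}

At any given point we may use K\"ahler normal coordinates, in which $K=|\phi|^2+O(|\phi|^4)$. There $\D Z=Z_1d\phi$ and $\D Z_1=Z_2d\phi+\kappa^2Z\,d\bar\phi$, which defines $Z_2$. Differentiating (\ref{frame}), with all derivatives taken in the metric $|\theta|^2$, gives
\begin{gather}
\Omega\Delta\Omega=\lambda|Z_1|^2,\qquad \D_+\partial_+\Omega=\lambda\Omega\,\partial_+\phi\,\partial_+\bar\phi,\nonumber\\
\Omega^2\Delta\phi=\bar Z_2Z_1+\kappa^2\Omega\bar Z\partial_+\phi-\lambda Z\bar Z_1 . \label{second}
\end{gather}
The Einstein and scalar equations for (\ref{metric}) are
\begin{align*}
\Omega\Delta\Omega-(D-1)\,\partial_a\Omega\,\partial_a\Omega&=\lambda U,\\
{\cal K}\delta_{ab}+(D-2)\Omega^{-1}\nabla_a\nabla_b\Omega&=2\kappa^2\Re(\partial_a\phi\,\partial_b\bar\phi),\\
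\Omega^2\Delta\phi-(D-2)\Omega\,\partial_a\Omega\,\partial_a\phi&=U_{\bar\phi}=\bar Z_2Z_1-(\kappa^2+\lambda)Z\bar Z_1 .
\end{align*}
Each follows on substituting (\ref{frame})--(\ref{second}) and using $(D-2)\lambda=2\kappa^2$.

For $D=4$, the Killing spinor equations for a Majorana spinor $\epsilon=\epsilon_L+\epsilon_R$ are \cite{fvp}
\begin{equation}
\left(\nabla_M+\tfrac i2Q_M\right)\epsilon_L+\tfrac12\kappa^2Z\,\Gamma_M\epsilon_R=0,\qquad
\Gamma^M\partial_M\phi\;\epsilon_R=k^{-1}\bar Z_1\epsilon_L . \label{kse}
\end{equation}
The conditions
\begin{equation}
\Gamma_1\Gamma_2\,\epsilon_L=i\epsilon_L,\qquad \Gamma_1\epsilon_L=\epsilon_R \label{proj}
\end{equation}
select one real spinor up to scale. Let $\epsilon^0$ be a constant spinor obeying them, and put $\epsilon=\Omega^{-1/2}\epsilon^0$. The second equation of (\ref{kse}) reduces to the first of (\ref{frame}). In the gravitino equation the spin connection of $|\theta|^2$ contributes $-\frac i2Q$ and cancels the K\"ahler connection. What remains is proportional to $(\partial_+\Omega-\kappa^2Z)\Gamma_M\epsilon^0_R=0$. Thus $\epsilon$ is a Killing spinor.

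If $\phi$ is of type 1, there is no other. At the origin $\partial_{\bar z}\phi=0$, because it is of type 2, while $\W=W'(0)\neq0$. The second equation of (\ref{kse}) there reads $\frac12(\Gamma_1+i\Gamma_2)\epsilon_R=\epsilon_L$. Together with its conjugate this forces (\ref{proj}), and a Killing spinor is determined by its value at one point.

\section{Domain wall junctions: the flat case}
\label{flat}

At $\kappa=0$ we may take $G=1$, leaving
\begin{equation}
2\partial_z\Phi=X(\Phi),\qquad X=\overline{W'}/k. \label{flateq}
\end{equation}
The function $N(z)=\max_jW_j\cdot z$ is linear on each sector $S_j=\{|\arg z-2\pi j/n|\le\pi/n\}$. Let $\delta_0(z)$ be the distance to the $n$ rays separating the sectors. Near the ray through $e=e^{i\pi/n}$ we write $z=e(s+iy)$.

\claim{Proposition 1}{Equation (\ref{flateq}) has a smooth solution $\Phi$ of type 1, with values in $\Pi$ and $X(\Phi)\ne0$, such that
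\begin{equation}
|\Phi-v_j|+|\nabla\Phi|\le Ce^{-c\delta_0}\quad\mbox{on }S_j . \label{decay}
\end{equation}
As $s\to\infty$ it converges, uniformly for bounded $y$, to a wall $\Psi(y)$. This wall has $X(\Psi)\neq0$, and $W(\Psi)$ runs along the edge from $W_0$ to $W_1$.}

The substitution $W=\nabla A$ used below comes from \cite{cht}. The barriers and the translation argument are those of \cite{afwy}, which treats $n=3$ and $k=1$. We repeat them because we need general $n$ and $k$.

Let $\varphi:P\to\Pi$ be the inverse of $W$, and put $V=(|W'|^2/k)\circ\varphi$. In the interior of $P$ we have $\partial_pV=\overline{W'}W''/(kW')-\overline{W'}k_\phi/k^2$, which is bounded, so $V$ is Lipschitz. Both $V(p)$ and $w^2-|p|^2$ are comparable on $P$ to the distance from the nearest vertex. Hence
\[
m_-(w^2-|p|^2)\le V(p)\le m_+(w^2-|p|^2)
\]
for some $0<m_-<m_+$. Extend $V$ to the plane by nearest-point projection onto $P$, and consider
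\begin{equation}
\Delta A=V(\nabla A). \label{Aeq}
\end{equation}

The functions $A_m=m^{-1}\log\sum_je^{mW_j\cdot z}$ satisfy $\nabla A_m\in P$ and $\Delta A_m=m(w^2-|\nabla A_m|^2)$. So $A_{m_+}$ is a subsolution, $A_{m_-}$ is a supersolution, and $N\le A_{m_+}\le A_{m_-}$. Since $V$ is bounded, Schauder's theorem solves (\ref{Aeq}) on any disc about the origin with boundary values $A_{m_+}$. Since $V$ is Lipschitz, the maximum principle makes this solution unique, hence invariant, and places it between the barriers. Letting the disc grow gives an entire invariant solution with
\begin{equation}
0\le A-N\le Ce^{-c\delta_0}, \label{sandwich}
\end{equation}
and with $\nabla A$ uniformly bounded in $C^{1,1/2}$.

For a unit vector $q$, the derivative $h=q\cdot\nabla A$ obeys $|\Delta h|\le C|\nabla h|$. Translate $A$ along a sequence on which $h$ tends to its supremum, subtract constants, and take a limit. By the strong maximum principle the limit has constant slope $\sup h$ in the direction $q$. But (\ref{sandwich}) gives $A(z+\tau q)-A(z)\le\tau N(q)+C$ for $\tau>0$, so $\sup h\le N(q)$. If $h=N(q)$ at any point then $h$ is constant, which contradicts $A\geq0$. Therefore $\nabla A$ lies in the interior of $P$. It follows that $\Phi=\varphi(\nabla A)$ is smooth, and (\ref{Aeq}) is equivalent to (\ref{flateq}).

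On $S_j$ the function $B=A-W_j\cdot z$ obeys $|\Delta B|\le C|\nabla B|$, because $V(W_j)=0$. Interior estimates and (\ref{sandwich}) make $\nabla B$ exponentially small. Since $|\Phi-v_j|\le C|\nabla B|^{1/2}$, interior estimates for (\ref{flateq}) give (\ref{decay}).

Finally, $A-sN(e)$ decreases with $s$ and is bounded below at fixed $y$. It converges locally in $C^2$ to an even function $\alpha(y)$ with $\alpha''=V(eN(e)+ie\alpha')$. This is a Lipschitz equation for $\alpha'$, whose right side vanishes at the ends of the edge and is positive between them. So $eN(e)+ie\alpha'$ crosses the edge without reaching either end, and its image under $\varphi$ is $\Psi$. This proves the proposition.

\section{Long distance limit and the gravitating junction}
\label{ldl}

On scales much larger than the wall thickness we may set $Y_\kappa=-W_j$ on $S_j$. Equations (\ref{bps2}) and (\ref{bps3}) are then solved by
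\begin{equation}
G^{-1}=\Omega=\Omega_0\equiv1+\lambda N(z).
\end{equation}
This is the geometry of \cite{addk}, made of $n$ wedges of anti-de Sitter space of radius $\ell=1/(\lambda w)$. Its transverse metric $|dz|^2/\Omega_0^2$ is a cigar with a cylindrical end. Thus the walls never separate by more than a proper distance of order $\ell$, and we should not expect $\phi$ to reach the vacua exactly, even at infinity.

A wall of fixed proper thickness has coordinate thickness proportional to $\Omega_0$. We therefore define
\begin{equation}
\zeta=z/\Omega_0(z),\qquad \delta(z)=\delta_0(\zeta),
\end{equation}
and note that $\lambda|\zeta|\le C$ and $\Omega_0|\nabla\delta|\le C$. We can now state the main result.

\claim{Theorem}{Fix $n\ge3$, $D\ge4$ and a model obeying the hypothesis. There are $\kappa_0,\mu,C>0$ such that, for $0<\kappa<\kappa_0$, equations (\ref{bps1}) and (\ref{bps2}) have a solution that is smooth on the whole plane, with $\phi$ of type 1, $G$ of type 0 and $G(0)=1$. It has the following properties.

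{\rm(a)} Everywhere on the plane,
\begin{equation}
|\phi-t\Phi(\zeta)|\le C\sqrt\kappa\,e^{-\mu\delta},\qquad|\Omega_0G-1|\le C\sqrt\kappa . \label{close}
\end{equation}
It is the only solution with this symmetry and normalization that obeys (\ref{close}) with $C\sqrt\kappa$ replaced by a certain small constant independent of $\kappa$.

{\rm(b)} For $D=4$ it preserves exactly one real supercharge.

{\rm(c)} As $r\to\infty$, $\phi$ tends to a function $\phi_\infty(\vartheta)$ and the metric tends to the warped product $AdS_{D-1}\times S^1$,
\begin{equation}
ds^2_\infty=f(\vartheta)^2\left(\frac{ds_0^2+d\varrho^2}{\varrho^2}+\nu^2d\vartheta^2\right),\qquad\varrho\propto r^\nu, \label{end}
\end{equation}
with relative corrections $O(r^{-1/2})$ at fixed $\kappa$.

{\rm(d)} The exponent is exactly $\nu=1+\kappa^2{\cal A}/\pi$, where $\cal A$ is the signed K\"ahler area enclosed by $\phi_\infty$. As $\kappa\to0$, $\cal A$ tends to the K\"ahler area of $\Pi$.}

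By (a), $G$ never vanishes and the transverse metric is complete. Part (b) then follows from section \ref{bps}. For the rest we need two linear results.

The first concerns the metric. In the variable $x=\lambda z$ we have $\Omega_0=1+N(x)$, with no dependence on $\lambda$. Linearizing the thin-wall equation about $G=1/\Omega_0$ leads to the operator
\begin{equation}
{\cal L}\gamma=\Omega_0\nabla\gamma+\bar\gamma\,\nabla\Omega_0,\qquad \nabla=2\partial_{\bar x}.
\end{equation}
Let ${\cal C}_0=\{|x|<2\}$ and ${\cal C}_l=\{2^l\le|x|<2^{l+1}\}$ for $l\ge1$. For $\beta=0$ or $\frac12$, define
\begin{equation}
[g]_\beta=\sup_l\,2^{\beta l}\left(4^{-l}\int_{{\cal C}_l}|g|^4d^2x\right)^{1/4}.
\end{equation}
A bounded source confined to thin walls is small in this norm.

\claim{Lemma 2}{If $g$ is of type 1 and $[g]_\beta<\infty$, then ${\cal L}\gamma=g$ has exactly one bounded solution of type 0 with $\gamma(0)=0$. It obeys $|\gamma|\le C[g]_\beta(1+|x|)^{-\beta}$. The bounded type 0 solutions of ${\cal L}\gamma=0$ are the real multiples of $1/\Omega_0$.}

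To prove this, write $\gamma=\gamma_1+i\gamma_2$. The equation becomes
\begin{equation}
\nabla(\Omega_0\gamma_1)=g-i(\Omega_0\nabla\gamma_2-\gamma_2\nabla\Omega_0). \label{gamma1}
\end{equation}
The curl of the right side is $\curl g-\Omega_0\Delta\gamma_2+\gamma_2\Delta\Omega_0$. The measure $\Delta\Omega_0$ is supported on the rays, where $\gamma_2$ vanishes by symmetry. So (\ref{gamma1}) is integrable exactly when
\begin{equation}
\Delta\gamma_2=\Omega_0^{-1}\curl g=\curl(g/\Omega_0)+\Omega_0^{-2}\,\nabla\Omega_0\wedge g. \label{gamma2}
\end{equation}

Replace $g$ by its restriction to ${\cal C}_l$, and let $\gamma_2^{(l)}$ be the Newtonian potential of the resulting right side. Rescale ${\cal C}_l$ to unit size. The Calder\'on--Zygmund inequality bounds $\gamma_2^{(l)}$ in $W^{1,4}$, on the disc of rescaled radius 8, by $C2^{-\beta l}[g]_\beta$. Off ${\cal C}_l$ the potential is harmonic. By symmetry it contains only the modes $\sin(jn\vartheta)$ with $j\ge1$, and it vanishes at infinity. Hence
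\[
\sup_{{\cal C}_m}|\gamma_2^{(l)}|+2^m\left(4^{-m}\int_{{\cal C}_m}|\nabla\gamma_2^{(l)}|^4\right)^{1/4}\le C\,2^{-n|m-l|-\beta l}[g]_\beta .
\]
Summing over $l$ solves (\ref{gamma2}) with the stated bound.

The right side of (\ref{gamma1}) is now a gradient of type 1, with norm at most $C[g]_\beta$. By Morrey's inequality its primitive oscillates by at most $C2^{(1-\beta)m}[g]_\beta$ on ${\cal C}_m$. Summing outward from $\gamma_1(0)=0$ and dividing by $\Omega_0$ bounds $\gamma_1$.

If $g=0$, then $\gamma_2$ is bounded, harmonic and odd, so it vanishes, and $\Omega_0\gamma_1$ is constant. This proves the lemma.

\section{Fluctuations of the scalar field}
\label{modes}

Let $a=X_\phi$ and $b=X_{\bar\phi}$, both evaluated at $\Phi(\zeta)$. The linearized scalar operator, and its real adjoint for the measure $d^2z/\Omega_0$, are
\begin{equation}
L_\lambda\chi=2\Omega_0\partial_z\chi-a\chi-b\bar\chi,\qquad
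L_\lambda^*\xi=-2\Omega_0\partial_{\bar z}\xi-\bar a\xi-b\bar\xi .
\end{equation}
The first maps type 1 to type 0, and the second maps type 0 to type 1. For a positive function $\rho$ we write $\|g\|_\rho=\sup|g|/\rho$, and we drop the subscript when $\rho=1$.

\claim{Lemma 3}{There are $\lambda_0,\mu_0,C>0$ with the following property. Let $0\le\lambda\le\lambda_0$, and let $\rho$ be invariant with $\Omega_0|\nabla\log\rho|\le\mu_0$. For every $g$ of type 0 with $\|g\|_\rho<\infty$, the equation $L_\lambda\chi=g$ has exactly one solution of type 1 with $\|\chi\|_\rho<\infty$. It obeys $\|\chi\|_\rho\le C\|g\|_\rho$.}

We must exclude zero modes of both operators in a vacuum, on a wall, and on the junction. Suppose that $\lambda=0$, and that the background is any solution of (\ref{flateq}) with values in $\Pi$. Directly from the definitions,
\[
\Re(\bar\xi L_0\chi-\bar\chi L_0^*\xi)=\dv(\bar\xi\chi).
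\]
So if $L_0\chi=L_0^*\xi=0$, there is a real function $H$ with
\begin{equation}
\nabla H=i\bar\xi\chi,\qquad |\Delta H|=2|\partial_z(\bar\xi\chi)|\le C|\xi||\chi|=C|\nabla H|. \label{H}
\end{equation}
Thus $H$ obeys the strong maximum principle. Derivatives of the background solve $L_0\chi=0$, and substitution shows that $\xi=i\overline{W'}$ solves $L_0^*\xi=0$. With this $\xi$, $H$ is the potential used in \cite{afwy}. The bilinear form (\ref{H}) lets us treat the adjoint as well.

{\it Vacua.} Here $a=0$ and $b$ is a nonzero constant. A zero mode of either operator is annihilated by $\Delta-|b|^2$, so it vanishes if it is bounded.

{\it Walls.} On the background $\Psi$, take a bounded zero mode that is symmetric under the reflection in the wall. If it is a $\chi$, pair it with $i\overline{W'(\Psi)}$. If it is a $\xi$, pair it with $\partial_y\Psi$. Both partners are nowhere zero and decay exponentially in $|y|$. In both cases the vector field $i\bar\xi\chi$ is reflection symmetric, so $H$ is even in $y$. After subtracting a constant, $|H|\le Ce^{-c|y|}$.

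If $H\neq0$, a limit of translates along the wall attains a nonzero maximum or minimum and still obeys $|\Delta H|\le C|\nabla H|$. It must then be constant, contradicting its decay in $y$. So $H=0$, and the zero mode vanishes.

{\it An estimate outside the hub.} There are $R$, $C$ and $\lambda_0$ such that
\begin{equation}
\|\chi\|\le C\Big(\|L_\lambda\chi\|+\sup_{|z|\le R}|\chi|\Big) \label{outside}
\end{equation}
for all $\lambda\le\lambda_0$ and all bounded $\chi$ of type 1. Otherwise there are sequences with $\lambda_m\le1/m$ and $\|\chi_m\|=1$, and with $\|L_{\lambda_m}\chi_m\|+\sup_{|z|\le m}|\chi_m|\to0$. Choose $z_m$ with $|\chi_m(z_m)|\geq\frac12$. Then $|\zeta(z_m)|\to\infty$.

Use the coordinate $z'=(z-z_m)/\Omega_0(z_m)$. The ratio $\Omega_0/\Omega_0(z_m)$ tends to 1 locally uniformly, and the $\chi_m$ are locally bounded in $C^{1/2}$. If $\delta(z_m)\to\infty$ along a subsequence, we obtain in the limit a nonzero bounded zero mode in a vacuum. Otherwise we move $z_m$ onto the nearest ray, a bounded distance in $z'$. The normal component of $\zeta$ then tends to that of $z'$, and Proposition 1 gives a nonzero bounded symmetric zero mode on a wall. Both are impossible. The same argument proves (\ref{outside}) for $L_\lambda^*$ on type 0.

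{\it The junction.} Let $\chi$ be a bounded type 1 zero mode of $L_0$ on the background $\Phi$. Apply (\ref{outside}) to $e^{c\min(|z|,T)}\chi$ with $c$ small, absorb the commutator term, and let $T\to\infty$. This shows that $\chi$ decays exponentially in $|z|$. Pair it with $i\overline{W'(\Phi)}$. Then $H$ has a limit at infinity, so it is constant and $\chi=0$.

A bounded type 0 zero mode $\xi$ of $L_0^*$ decays for the same reason. Pairing it with each of the two partial derivatives of $\Phi$ gives $\bar\xi\,\partial_z\Phi=0$. Since $2\partial_z\Phi=X(\Phi)\neq0$, we have $\xi=0$.

{\it Invertibility.} After decreasing $\lambda_0$,
\begin{equation}
\|\chi\|\le C\|L_\lambda\chi\|,\qquad\|\xi\|\le C\|L_\lambda^*\xi\| \label{apriori}
\end{equation}
for bounded $\chi$ and $\xi$ of the appropriate types. Indeed, by (\ref{outside}) a normalized sequence violating either inequality, with $\lambda_m\to0$, cannot tend to zero on $|z|\le R$. A subsequence would converge to a nonzero zero mode on the junction.

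Now let $g$ be of type 0, bounded and compactly supported. For test functions $\xi$ of type 0, the functional $L_\lambda^*\xi\mapsto\Re\int\bar\xi g\,d^2z/\Omega_0$ is bounded in the supremum norm, by (\ref{apriori}). The Hahn--Banach and Riesz theorems represent it by a finite measure $\chi\,d^2z/\Omega_0$. After averaging over the symmetry group, $\chi$ is a weak type 1 solution of $L_\lambda\chi=g$. Interior estimates on the discs $|z-z_0|<\Omega_0(z_0)$ show that $\chi$ is a bounded function, so (\ref{apriori}) applies to it. A general bounded $g$ is handled by truncating and taking a locally uniform limit.

This proves the lemma for $\rho=1$. Since $\rho^{-1}L_\lambda\rho=L_\lambda+2\Omega_0\partial_z\log\rho$, a Neumann series gives the general case.

\medskip
We need one consequence for the flat junction. Differentiating the equation for $\Phi(sz)$ at $s=1$ gives $L_0(r\partial_r\Phi)=X(\Phi)$. For small $\mu$, Lemma 3 provides a solution of this equation that is $O(e^{-\mu\delta_0})$. That solution and $r\partial_r\Phi$ both have finite norm for the weight $e^{\mu_0|z|}$, so they coincide:
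\begin{equation}
|r\partial_r\Phi|\le Ce^{-\mu\delta_0}. \label{radial}
\end{equation}

\section{Gluing: construction of the solution}
\label{glue}

From now on $\rho=e^{-\mu\delta}$. We fix $\mu$ so small that (\ref{radial}) holds, that $\mu$ is less than the rate in (\ref{decay}), and that $\Omega_0|\nabla\log\rho|\le\mu_0/2$. On ${\cal C}_l$, the function $\rho$ decays exponentially away from the rays on the $x$-scale $\lambda2^l$. Therefore
\begin{equation}
[\rho]_0\le C\lambda^{1/4},\qquad[\rho\,(1+|x|)^{-1/2}]_{1/2}\le C\lambda^{1/4}. \label{thin}
\end{equation}

Write the unknowns as
\begin{equation}
\phi=t\Phi(\zeta)+\chi,\qquad G=e^\gamma/\Omega_0,
\end{equation}
with $\chi$ of type 1 and $\gamma$ of type 0. The BPS equations become $L_\lambda\chi=\N_1$ and ${\cal L}\gamma=\N_2$, where on $S_j$
\begin{align}
\N_1&=e^\gamma X_\kappa(\phi)-2t\,\Omega_0\partial_z[\Phi(\zeta)]-a\chi-b\bar\chi,\\
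\N_2&=W_j(1+\bar\gamma-e^{\bar\gamma})+e^{\bar\gamma}\left(Y_\kappa(\phi)+W_j\right).
\end{align}
These are of type 0 and type 1 respectively. By Lemmas 2 and 3, the solutions we want are the fixed points of
\[
{\cal T}(\chi,\gamma)=(L_\lambda^{-1}\N_1,\ {\cal L}^{-1}\N_2).
\]

Consider first $\chi=\gamma=0$. The chain rule gives
\[
2\Omega_0\partial_z[\Phi(\zeta)]=X(\Phi(\zeta))-\lambda\bar W_j\,(r\partial_r\Phi)(\zeta),
\]
and the last term is $O(\lambda\rho)$ by (\ref{radial}). The function $X_\kappa(t\phi)-tX(\phi)$ is $O(\lambda)$ in $C^1$ near $\Pi$ and vanishes at every $v_j$. By (\ref{decay}) it is $O(\lambda\rho)$ at $\phi=\Phi(\zeta)$. Also $Y_\kappa(tv_j)=-W_j+O(\lambda)$. Thus
\begin{equation}
|\N_1(0,0)|\le C\lambda\rho,\qquad|\N_2(0,0)|\le C(\rho+\lambda). \label{error}
\end{equation}

Next let $\|\chi\|_\rho,\|\gamma\|\le\varepsilon$, with $\varepsilon$ small. Then $|\phi-tv_j|\le C\rho$ on $S_j$, and the pointwise derivatives obey
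\begin{equation}
\begin{aligned}
|\partial_\chi\N_1|&\le C(\varepsilon+\lambda), &\qquad |\partial_\gamma\N_1|&\le C\rho,\\
|\partial_\chi\N_2|&\le C, & |\partial_\gamma\N_2|&\le C(\varepsilon+\lambda+\rho).
\end{aligned}
\label{derivs}
\end{equation}
The metric acts on the field with strength of order one. The field acts back on the metric only through the thin walls, and (\ref{thin}) makes this effect small. Precisely, Lemmas 2 and 3 bound the Lipschitz constants of $\cal T$, in the norms $(\|\chi\|_\rho,\|\gamma\|)$, by the matrix
\begin{equation}
C\begin{pmatrix}\varepsilon+\lambda&1\\ \lambda^{1/4}&\varepsilon+\lambda^{1/4}\end{pmatrix}. \label{matrix}
\end{equation}

Use the norm $\sigma\|\chi\|_\rho+\|\gamma\|$, with $\sigma=1/(4C)$ for this constant $C$. Choose $\varepsilon$ small, independently of $\lambda$, and then take $\lambda$ small. The Lipschitz constant of $\cal T$ is then at most $\frac12$. By (\ref{thin}) and (\ref{error}), ${\cal T}(0,0)$ has norm $O(\lambda^{1/4})$. So $\cal T$ has a fixed point of norm $O(\lambda^{1/4})=O(\sqrt\kappa)$, and no other with $\|\chi\|_\rho,\|\gamma\|\le\varepsilon$.

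The resulting $\phi$ and $G$ are continuous weak solutions of (\ref{bps1}) and (\ref{bps2}). These equations have smooth nonlinearities and make no reference to the sectors, so elliptic regularity shows that the solution is smooth, including across the rays. This proves part (a).

On the discs $|z-z_0|<\Omega_0(z_0)$, rescaled to unit size, (\ref{bps2}) bounds $\Omega_0(z_0)G$ in $C^{1/2}$. The $L^p$ and Schauder estimates for (\ref{bps1}) then give
\begin{equation}
\Omega_0|\nabla\phi|\le C\rho. \label{grad}
\end{equation}

\section{The far field and its relevance to brane worlds}
\label{far}

The BPS equations are conformally covariant, with $G\,dz$ transforming as a one-form. In the coordinate $\log z$, the pair $(\phi,zG)$ is therefore a bounded solution on the half-cylinder $r\ge1$, and $|zG|$ is bounded below there. At fixed $\kappa$, all derivatives of this pair are bounded.

Covariance also implies that $(\phi(sz),sG(sz))$ is a solution for each $s>0$. Hence
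\[
\dot\chi=r\partial_r\phi,\qquad\dot\gamma=1+r\partial_r\log G
\]
is a bounded solution of the linearized equations, with $\dot\gamma(0)=1$. At fixed $\kappa$ the weight $\rho$ is bounded below, so Lemmas 2 and 3 give
\begin{equation}
(\dot\chi,\dot\gamma)=(0,\Omega_0^{-1})+{\cal T}'(\dot\chi,\dot\gamma), \label{dil}
\end{equation}
where ${\cal T}'$ is the linearization of $\cal T$ at the fixed point.

The bound (\ref{matrix}) holds for ${\cal T}'$. It also holds when both weights are multiplied by $(1+|x|)^{-1/2}$, by (\ref{thin}), (\ref{derivs}) and the two lemmas; the extra factor changes $\Omega_0|\nabla\log\rho|$ only by $O(\lambda)$. We choose $\sigma$, $\varepsilon$ and $\kappa_0$ to suit both cases. Since $\Omega_0^{-1}$ has finite norm in both, the unique bounded solution of (\ref{dil}) is a Neumann series converging in both. Thus
\begin{equation}
|r\partial_r\phi|+|r\partial_r\log(rG)|\le C(1+\lambda r)^{-1/2}.
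\end{equation}
It follows that $\phi$ and $rG$ converge to functions of $\vartheta$, with error $O(r^{-1/2})$. The limit solves the same equations, so interior estimates give the same rate for all derivatives in $\log z$.

By (\ref{bps3}), $r\partial_ru+i\partial_\vartheta u=\lambda\bar z\bar GW$ converges as well. The limit of $r\partial_ru$ is a constant $\nu$, since its $\vartheta$-derivative is $r\partial_r\partial_\vartheta u\to0$. Therefore
\[
u=\nu\log r+u_\infty(\vartheta)+O(r^{-1/2}),\qquad\log|F|=(\nu-1)\log r+F_\infty(\vartheta)+O(r^{-1/2}).
\]
The second equation of (\ref{frame}) gives $\Delta\log|F|\,d^2z=dQ$, with the flat Laplacian. On the cylinder $dQ\to0$, because $r\partial_r\phi\to0$. So $F_\infty''=0$, and by periodicity $F_\infty$ is constant. Integrating the same identity over a large disc gives
\begin{equation}
2\pi(\nu-1)=2\kappa^2{\cal A},\qquad{\cal A}=\frac12\oint_{\phi_\infty}\Im(K_\phi\,d\phi). \label{excess}
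\end{equation}

By (\ref{grad}), the length of the curve $\phi_\infty$ is bounded independently of $\kappa$. As $r\to\infty$, $\zeta$ tends to the large polygon $N(\zeta)=1/\lambda$. By (\ref{close}) and Proposition 1, the curve $\phi_\infty$, suitably parametrized, converges uniformly as $\kappa\to0$ to the positively oriented boundary of $\Pi$. Uniform convergence with bounded length implies convergence of the line integral in (\ref{excess}). This proves (d).

In particular $\nu>1$ for small $\kappa$. Setting $\varrho=e^{F_\infty}r^\nu/\nu$ and $f=e^{F_\infty-u_\infty}/\nu$ in (\ref{metric}) gives (\ref{end}). This proves (c) and completes the proof of the theorem.

\medskip
The metric $|F|^2|dz|^2$ is asymptotically a cone of total angle $2\pi\nu$. Equation (\ref{excess}) is the usual relation between deficit angle and tension, for a string of tension $-2{\cal A}$. It is the gravitating counterpart of the K\"ahler area formula of \cite{cht}, with the negative sign found in \cite{oins}.

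The circle at infinity has metric $\nu^2f^2d\vartheta^2$, where $\nu f=(1+O(\sqrt\kappa))\,\ell/\cos\vartheta$ for $|\vartheta|\le\pi/n$. Adjacent walls therefore settle at the proper distance
\begin{equation}
2\ell\,\tanh^{-1}\!\big(\sin(\pi/n)\big)\,\big(1+O(\sqrt\kappa)\big).
\end{equation}
Midway between them, $\phi_\infty$ is within $Ce^{-c/\kappa^2}$ of a supersymmetric vacuum. The walls themselves become anti-de Sitter branes, as in \cite{kr}. No wall with a flat worldvolume is needed, so obstructions to smooth flat walls do not apply.

Finally, it was shown in \cite{cht2} that any solution has a graviton zero mode proportional to $\Omega^{-2}$. Its norm is the coefficient of the Einstein term induced on the hub,
\begin{equation}
\kappa_{D-2}^{-2}=\kappa^{-2}\int\Omega^{4-D}|G|^2e^{-\kappa^2K}d^2z .
\end{equation}
We can now evaluate it. By Proposition 1, $\Re(e^{-i\vartheta}W(\Phi(\zeta)))-N(e^{i\vartheta})\to0$ uniformly as $|\zeta|\to\infty$. Integrating (\ref{bps3}) along rays and using (\ref{close}) gives
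\[
u=(1+o(1))\log\Omega_0+o(1),
\]
uniformly on the plane as $\kappa\to0$. For $D\geq5$, dominated convergence in the variable $x$ then replaces the integrand by $\Omega_0^{2-D}$. The region $N(z)\le s$ has area $n\tan(\pi/n)s^2/w^2$, and we conclude:

\medskip
\noindent{\it For $D\ge5$ the graviton zero mode of the smooth junction is normalizable, and}
\begin{equation}
\kappa_{D-2}^{-2}=\frac{2n\tan(\pi/n)}{(D-3)(D-4)}\,\frac{\ell^2}{\kappa^2}\,\big(1+o(1)\big).
\end{equation}

\section{Discussion}
\label{disc}

The BPS equations of \cite{cht2} do have regular solutions, and no singularity forms in the cores of the walls. For $D=4$ these are $1/4$-BPS states of supergravity, including its simplest $Z_n$ models (\ref{example}). For $D=6$ they realize the intersecting brane world of \cite{addk} with a single smooth scalar field. The exact metric does not take the conformally flat form assumed in \cite{nihei}, since (\ref{gauss}) gives ${\cal K}<0$ at the hub. As in \cite{rs}, $r=\infty$ is a Poincar\'e horizon, and we have not studied extensions through it.

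Several questions remain. Our proof gives no numerical value for $\kappa_0$, and says nothing about vacuum expectation values near the Planck scale or about dynamical stability. Dihedral symmetry removes the translation modes of the walls. Without it the walls can bend, and one could ask whether the moduli of wall networks survive the coupling to gravity. We used the restriction to one chiral field only in constructing the flat junction and in excluding its zero modes and those of its walls. Establishing these facts in a consistent truncation of eleven-dimensional supergravity would be a step toward a smooth M-theory solution with a single supercharge, of the kind anticipated in \cite{cht}.

\begin{thebibliography}{99}
\bibitem{gt} G.W. Gibbons and P.K. Townsend, {\it Phys. Rev. Lett.} {\bf 83}, 1727 (1999); {\tt hep-th/9905196}.
\bibitem{cht} S.M. Carroll, S. Hellerman and M. Trodden, {\it Phys. Rev. D} {\bf 61}, 065001 (2000); {\tt hep-th/9905217}.
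\bibitem{oins} H. Oda, K. Ito, M. Naganuma and N. Sakai, {\it Phys. Lett.} {\bf B471}, 140 (1999); {\tt hep-th/9910095}.
\bibitem{nns} M. Naganuma, M. Nitta and N. Sakai, {\tt hep-th/0108179}.
\bibitem{afwy} W. Ao, M. Fei, J. Wei and L. Yan, ``Minimizing triple junctions and Jacobi fields for planar Allen--Cahn systems,'' {\tt arXiv:2612.43119}.
\bibitem{addk} N. Arkani-Hamed, S. Dimopoulos, G. Dvali and N. Kaloper, {\it Phys. Rev. Lett.} {\bf 84}, 586 (2000); {\tt hep-th/9907209}.
\bibitem{rs} L. Randall and R. Sundrum, {\it Phys. Rev. Lett.} {\bf 83}, 4690 (1999); {\tt hep-th/9906064}.
\bibitem{thin} C. Cs\'aki and Y. Shirman, {\tt hep-th/9908186}; A. Nelson, {\tt hep-th/9909001}.
\bibitem{cht2} S.M. Carroll, S. Hellerman and M. Trodden, ``BPS domain wall junctions in infinitely large extra dimensions,'' {\tt hep-th/9911083}.
\bibitem{nihei} T. Nihei, {\tt hep-th/0005014}.
\bibitem{ggp} U. Gran, J. Gutowski and G. Papadopoulos, {\tt arXiv:0802.1779}.
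\bibitem{dcm} B. de Carlos and J.M. Moreno, {\tt hep-th/0309259}.
\bibitem{gilbarg} D. Gilbarg and N.S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
\bibitem{fvp} D.Z. Freedman and A. Van Proeyen, {\it Supergravity} (Cambridge University Press, 2012), ch.~18.
\bibitem{kr} A. Karch and L. Randall, {\it JHEP} {\bf 05}, 008 (2001); {\tt hep-th/0011156}.
\end{thebibliography}

\end{document}
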